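\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\title{\textbf{Decay and scattering of small solutions of the two-dimensional Benjamin-Ono equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional Benjamin-Ono equation is quasilinear and quadratic, and its free waves decay only like $t^{-5/6}$. We prove that all small data in a weighted Sobolev space generate global solutions which scatter and whose derivatives decay at the linear rate. The proof rests on an exact identity for the symbol of the nonlinearity and on a smoothing effect across the two caustics of the linear flow.
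\end{abstract}

\section{Introduction}

We investigate the large time behavior of real solutions to the initial value problem (IVP)
\begin{equation}\label{HBO}\tag{HBO}
\begin{cases}
\partial_t u-\mathcal R_1\Delta u+u\partial_{x_1}u=0,\qquad x\in\R^2,\ t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where the Riesz transform $\mathcal R_1$ has symbol $-i\xi_1/|\xi|$. This equation, also named after Shrira, models long waves in boundary-layer shear flows \cite{PS}. It conserves the $L^2$-norm, it is $L^2$-critical, and it has solitary waves \cite{M}.

Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} proved local well-posedness in $H^s(\R^2)$ for $s>5/3$ and showed that the flow map is not $C^2$ in any $H^s$. Schippa \cite{Sc} lowered the threshold to $s>3/2$. Ria\~no \cite{R} developed the local theory in the weighted spaces
\[
Z_{s,r}(\R^2)=H^s(\R^2)\cap L^2(|x|^{2r}\,dx),
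\]
found which weights the flow preserves, and pointed out the absence of a global theory. In the simulations of Ria\~no, Roudenko and Yang \cite{RRY}, solutions of small mass turn into radiation, which fills a wedge around the negative $x_1$-axis. To our knowledge, no decay or scattering theorem for \eqref{HBO} has been proved.

The closest results concern the Zakharov-Kuznetsov equation. For the quadratic nonlinearity, small data scattering was proved by Herr and Kinoshita \cite{HK} in dimensions $d\ge5$, and for $d=4$ under a radial symmetry assumption. For $d=2,3$, Segata \cite{Se1,Se2} solved the final state problem for a class of prescribed asymptotic states. In the plane, small data scattering for the IVP is known for the cubic nonlinearity \cite{An,CK}. Unlike \eqref{HBO}, these problems are semilinear.

Our main result describes all small localized solutions of \eqref{HBO}. Put $n_\pm=(1,\mp2\sqrt2)$.

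\begin{theorem}\label{main}
Let $s\ge3$ be an integer. There exist an integer $r\ge s$ and constants $\ve_0,C>0$ with the following property. If $u_0$ is real and $\ve:=\|u_0\|_{Z_{r,r}}\le\ve_0$, then the solution of \eqref{HBO} is global, $u\in C(\R;H^r(\R^2))$, and $\sup_t\|u(t)\|_{H^s}\le C\ve$. Moreover:
\begin{itemize}
\item[(i)] For $|t|\ge1$, $x\in\R^2$ and $1\le|\alpha|\le s$,
\begin{equation}\label{decay}
|\partial_x^\alpha u(x,t)|\le \frac{C\ve}{|t|}\bigg(1+\sum_\pm\Big(\frac{|n_\pm\cdot x|}{|t|}+|t|^{-2/3}\Big)^{-1/4}\bigg).
\end{equation}
In particular $\|\partial_x^\alpha u(t)\|_{L^\infty}\lesssim\ve|t|^{-5/6}$. In addition, $\|u(t)\|_{L^\infty}\le C\ve|t|^{-4/7}$.
\item[(ii)] There exist $u_\pm\in H^s(\R^2)$ such that
\[
\|u(t)-e^{t\mathcal R_1\Delta}u_\pm\|_{H^s}\le C\ve|t|^{-1/150},\qquad \pm t\ge1.
\]
\end{itemize}
\end{theorem}

\begin{remarks}\upshape\leavevmode
\begin{itemize}
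\item[(i)] The exponent $5/6$ is optimal for the linear equation \cite[Proposition 3.1]{HLRRW}. The loss with respect to $|t|^{-1}$ occurs only near the lines $n_\pm\cdot x=0$. These contain the caustics, which bound the radiation wedge.
\item[(ii)] No vanishing moment, symmetry or restriction on the Fourier support of $u_0$ is imposed. The weight $|x|^r$ is required of the data only. Indeed, by \cite[Theorem 1.2]{R}, a solution with $\widehat{u_0}(0)\ne0$ leaves $Z_{3,3}$ instantly.
\item[(iii)] We have not optimized $r$ or the exponents $4/7$ and $1/150$. Large data and dimensions $d\ge3$ are not treated here.
\end{itemize}
\end{remarks}

We now describe the ingredients of the proof. Let $\omega(\xi)=\xi_1|\xi|$ be the dispersion relation. For an interaction of frequencies $\eta$ and $\zeta$ we always write
\[
\xi=\eta+\zeta,\qquad \Phi=\omega(\xi)-\omega(\eta)-\omega(\zeta),\qquad p=\nabla\omega(\eta),\qquad q=\nabla\omega(\zeta).
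\]
The resonant set $\{\Phi=0\}$ is a hypersurface, so a normal form cannot remove the nonlinearity. However, its symbol $\xi_1$ is a combination of $\Phi$ and $p-q$.

\begin{prop}\label{ident}
For $\eta,\zeta\neq0$,
\begin{equation}\label{id}
(|\eta|+|\zeta|)\,\Phi+(|\zeta|\eta-|\eta|\zeta)\cdot(p-q)=\xi_1Q,
\end{equation}
where
\[
Q=|\xi|(|\eta|+|\zeta|)-\tfrac12|\xi|^2-\tfrac12(|\eta|-|\zeta|)^2\ \ge\ |\xi|\min(|\eta|,|\zeta|).
\]
\end{prop}

Decompositions of this kind belong to the method of space-time resonances \cite{GMS,GNT}. They define the non-resonant forms of Pusateri and Shatah \cite{PuS}, and Segata \cite{Se1,Se2} found one for the Zakharov-Kuznetsov equation. The identity does not suffice, because it leaves linear terms whose coefficients have size $t^{-5/6}$. A direct energy estimate would then give growth like $\exp(t^{1/6})$. The same rate is a central obstacle in the work of Deng, Ionescu, Pausader and Pusateri \cite{DIPP} on gravity-capillary waves.

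We overcome it as follows. A wave whose frequency is away from the degenerate directions of $\omega$ crosses the caustics transversally, and so it satisfies a smoothing estimate across them. Three waves whose frequencies are all near those directions are never resonant. Hence the linearized flow amplifies by at most $1+O(\ve)$ on each dyadic time interval. This argument adapts ideas of Kato \cite{Ka}, Kenig, Ponce and Vega \cite{KPV}, Alinhac \cite{Al} and Shatah \cite{Sh}. We apply it to many powers of the scaling vector field, in the manner of Klainerman \cite{Kl}, and to one power of $J=x+t\nabla\omega(D)$. As in Hayashi and Naumkin \cite{HN}, the norm of $Ju$ is allowed to grow, here essentially like $t^{1/4}$. The decay is recovered because, after a normal form, the profile of $u$ converges at each frequency like $t^{-3/10}$, and $3/10>1/4$.

Section 2 collects notation and preliminary results and proves Proposition \ref{ident}. Section 3 treats the linearized flow, and Section 4 proves Theorem \ref{main}. The appendix contains the proof of a pointwise estimate for free waves.

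\section{Notation and preliminary estimates}

We write $D=-i\nabla$, $U(t)=e^{it\omega(D)}=e^{t\mathcal R_1\Delta}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$, and
\[
L=\partial_t-i\omega(D),\qquad J=x+t\nabla\omega(D)=U(t)xU(-t),\qquad S=2t\partial_t+x\cdot\nabla+1 .
\]
The equation reads $Lu=-\frac12\partial_{x_1}(u^2)$, and $S$ generates its symmetry $u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$. Since $\xi\cdot\nabla\omega=2\omega$,
\begin{equation}\label{comm}
LJ=JL,\qquad LS=(S+2)L,\qquad \dv J\vp=(S+1)\vp-2tL\vp .
\end{equation}

We fix parameters $1\gg\kappa\gg\gamma\gg\delta\gg1/k$, in this order, with $k$ a multiple of $4$ and $k\ge s$. Implicit constants may depend on them, but a constant $C$ in an exponent is absolute. For $N\in2^{\mathbb Z}$, $P_N$ is the Littlewood-Paley projection to $N/2\le|\xi|\le2N$, and $\vp_N=P_N\vp$. A function \emph{has frequency $N$} if its Fourier transform is supported in that annulus. We denote by $\tilde P_N$ any similar multiplier supported in $|\xi|\sim N$.

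Direct computation gives
\begin{equation}\label{geom}
|\xi|\le\partial_1\omega\le2|\xi|,\qquad \det\nabla^2\omega=\frac{2\xi_1^2-\xi_2^2}{|\xi|^2},\qquad n_\pm\cdot\nabla\omega=\frac{(\sqrt2\,\xi_1\mp\xi_2)^2}{|\xi|}.
\end{equation}
Thus $\omega$ degenerates on the lines $\ell_\pm=\R(1,\pm\sqrt2)$.

\begin{proof}[Proof of Proposition \ref{ident}]
From $p=|\eta|e_1+\eta_1\eta/|\eta|$ and the analogous formula for $q$,
\begin{align*}
(|\zeta|\eta-|\eta|\zeta)\cdot(p-q)&=(2|\eta||\zeta|-\eta\cdot\zeta)\xi_1-|\zeta|^2\eta_1-|\eta|^2\zeta_1,\\
(|\eta|+|\zeta|)\Phi&=\big((|\eta|+|\zeta|)|\xi|-|\eta||\zeta|\big)\xi_1-|\eta|^2\eta_1-|\zeta|^2\zeta_1 .
\end{align*}
Add these and use $2\eta\cdot\zeta=|\xi|^2-|\eta|^2-|\zeta|^2$ to get \eqref{id}. With $e=\big||\eta|-|\zeta|\big|\le|\xi|$,
\[
Q=|\xi|(|\eta|+|\zeta|-|\xi|)+\tfrac12(|\xi|^2-e^2)\ge\tfrac12|\xi|\big(|\eta|+|\zeta|-e\big)=|\xi|\min(|\eta|,|\zeta|).\qedhere
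\]
\end{proof}

Part (i) of the next lemma is a form of the transversality observed in \cite{Sc}.

\begin{lemma}\label{res}
Let $\eta,\zeta,\xi=\eta+\zeta$ be nonzero.
\begin{itemize}
\item[(i)] The vectors $\nabla\omega(\eta)$, $\nabla\omega(\zeta)$, $\nabla\omega(\xi)$ are not all equal.
\item[(ii)] If $\eta,\zeta,\xi$ lie in a sufficiently narrow conic neighborhood of $\ell_+\cup\ell_-$, then
\[
|\Phi|\gtrsim\max(|\eta|,|\zeta|,|\xi|)\min(|\eta|,|\zeta|,|\xi|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\omega$ is odd, both statements are symmetric in $\eta,\zeta,-\xi$.

(i) If the gradients coincide, Euler's identity gives $\Phi=0$, and \eqref{id} gives $\xi_1=0$. By symmetry $\eta_1=\zeta_1=0$. The gradients are then $|\eta|e_1$, $|\zeta|e_1$, $|\xi|e_1$. So $\eta,\zeta,\eta+\zeta$ are collinear and have the same length, which is impossible.

(ii) Assume that $|\eta|=1$ and that $\zeta=\varrho\theta$, $|\theta|=1$, is the shortest vector. The function $\Phi/\varrho$ extends continuously to $\varrho=0$, with value $\nabla\omega(\eta)\cdot\theta$. By compactness it suffices to check that it does not vanish when $\eta,\theta,\xi\in\ell_+\cup\ell_-$. For $\varrho=0$ this follows from $\nabla\omega(1,\pm\sqrt2)=(4,\pm\sqrt2)/\sqrt3$. For $\varrho>0$, two of the vectors lie on the same line, and hence all three do. On that line $\omega$ is a nonzero multiple of $y|y|$, and $(y+y')|y+y'|\ne y|y|+y'|y'|$ whenever $yy'(y+y')\ne0$.
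\end{proof}

We fix multipliers $P^0+P^++P^-=1$, smooth away from the origin and homogeneous of degree zero. The symbol of $P^\pm$ is supported in a narrow cone around $\ell_\pm$, well inside the neighborhood of Lemma \ref{res}. The symbol of $P^0$ vanishes near both lines.

\subsection{Bilinear operators}

Let $\widehat{\cT_m(\vp,\psi)}(\xi)=(2\pi)^{-2}\int m(\eta,\xi-\eta)\widehat\vp(\eta)\widehat\psi(\xi-\eta)\,d\eta$. Consider a region where $\eta,\zeta,\xi$ have fixed dyadic sizes, the least being $N_{\min}$ and the greatest $N_{\max}$. There we regard $m$ as a function of the shortest of the three vectors and of one other. We write $m\in\cS(M)$ if on every such region $|m|\lesssim M$, each derivative in the first of these variables costs $N_{\min}^{-1}$, and each derivative in the second costs $N_{\max}^{-1}$. Fourier inversion then gives
\begin{equation}\label{kernel}
P_{N}\cT_m(\vp_{N_1},\psi_{N_2})=P_N\iint K(y,y')\vp_{N_1}(\cdot-y)\psi_{N_2}(\cdot-y')\,dy\,dy',
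\end{equation}
with $\iint|K|\la N_{\min}(|y|+|y'|)\ra^{4}\,dy\,dy'\lesssim M$. So in translation invariant estimates a dyadic piece of $\cT_m$ may be treated as $M$ times a product. The same holds for trilinear operators.

Put $\Theta=\nabla\omega(\xi)-p$, and for a vector symbol $b$ put $\dv b=(\nabla_\eta-\nabla_\zeta)\cdot b$. Since $\widehat{J\vp}=i\nabla\widehat\vp+t\nabla\omega\,\widehat\vp$,
\begin{align}
L\cT_m(\vp,\psi)&=\cT_m(L\vp,\psi)+\cT_m(\vp,L\psi)-i\cT_{m\Phi}(\vp,\psi),\label{R1}\\
J\cT_m(\vp,\psi)&=\cT_m(J\vp,\psi)+t\cT_{m\Theta}(\vp,\psi)+i\cT_{\nabla_\eta m}(\vp,\psi),\label{R2}\\
t\cT_{b\cdot(p-q)}(\vp,\psi)&=\cT_b(J\vp,\psi)-\cT_b(\vp,J\psi)+i\cT_{\dv b}(\vp,\psi).\label{R3}
\end{align}
In the last line $b$ is contracted with $J$. If $m$ is homogeneous, then $S\cT_m(\vp,\psi)$ equals $\cT_m(S\vp,\psi)+\cT_m(\vp,S\psi)$ plus a constant multiple of $\cT_m(\vp,\psi)$.

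Let $\chi_l$ be a smooth function of $|\zeta|/|\eta|$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Set
\[
\chi_h=\tfrac12\big(1-\chi_l(\eta,\zeta)-\chi_l(\zeta,\eta)\big),\qquad \chi=\chi_l+\chi_h,\qquad \cN_l=\cT_{i\xi_1\chi_l},\qquad \cN_h=\cT_{i\xi_1\chi_h},
\]
and $\cN=\cN_l+\cN_h$. Then $\partial_{x_1}(\vp\psi)=\cN(\vp,\psi)+\cN(\psi,\vp)$. On the support of $\chi_l$ we have $p_1-q_1\ge|\eta|/2$, and on that of $\chi_h$ we have $|\eta|\sim|\zeta|$. By Proposition \ref{ident},
\begin{equation}\label{split}
\xi_1\chi_l=b_l\cdot(p-q),\qquad \xi_1\chi_h=a\Phi+b_h\cdot(p-q),
\end{equation}
where
\[
b_l=\frac{\xi_1\chi_l}{p_1-q_1}e_1,\qquad a=\chi_h\frac{|\eta|+|\zeta|}{Q},\qquad b_h=\chi_h\frac{|\zeta|\eta-|\eta|\zeta}{Q}.
\]
On the support of $\chi_h$, $|\eta|-|\zeta|=\xi\cdot(\eta-\zeta)/(|\eta|+|\zeta|)\in\cS(|\xi|)$, and so $1/Q\in\cS(|\xi|^{-1}|\eta|^{-1})$. Therefore
\begin{equation}\label{classes}
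b_l\in\cS(1),\quad \dv b_l\in\cS(|\eta|^{-1}),\quad a,\ \dv b_h\in\cS(|\xi|^{-1}),\quad b_h\in\cS(|\eta|/|\xi|),\quad \chi\Theta\in\cS(|\zeta|).
\end{equation}
The singular part of $b_h$ is radial. Indeed,
\begin{equation}\label{radial}
b_h-a\eta=-\chi_h|\eta|\xi/Q\in\cS(1),\qquad b_h+a\zeta=\chi_h|\zeta|\xi/Q\in\cS(1).
\end{equation}

\subsection{Pointwise bounds for free waves}

For $t>0$ put
\[
\tau_N=N^2t,\qquad \rho_N=\max(Nt,N^{-1}),\qquad z_N=\min(N,N^{-1})^\kappa,
\]
\[
H^0_N=\rho_N^{-1}\la x/\rho_N\ra^{-1-\kappa},\qquad H_N^\pm=H_N^0\bigg(1+\Big(\frac{|n_\pm\cdot x|}{\rho_N}+\la\tau_N\ra^{-2/3}\Big)^{-1/4}\bigg).
\]
These weights vary slowly on the scale $1/N$. For $\iota\in\{0,+,-\}$,
\begin{equation}\label{H}
H_N^\iota\lesssim\frac{\la\tau_N\ra^{1/6}}{\rho_N}\la x/\rho_N\ra^{-1-\kappa},\qquad
\frac{\la\tau_N\ra^{1/6}}{\rho_N}\sim N\la\tau_N\ra^{-5/6},\qquad
\frac{\la\tau_N\ra^{1/6}}{\rho_N^{1/2}}\lesssim t^{-1/4}\la\tau_N\ra^{-1/12}.
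\end{equation}
We measure decay by
\[
\|\vp\|_{\cD(t)}=\sup_{N,\iota,x}\frac{|P^\iota\vp_N(x,t)|}{z_NH_N^\iota(x,t)}.
\]

\begin{prop}\label{free}
For $g$ of frequency $N$ let $A_j=\sum_{i\le j}\|(\xi\cdot\nabla_\xi)^i\widehat g\|_2$, $A_*=\|g\|_2+N\|xg\|_2$, and
\[
[g]=A_1^{1/2-3\kappa}A_2^{2\kappa}A_*^{1/2+\kappa}.
\]
Then $|P^\iota U(t)g(x)|\lesssim[g]\,H_N^\iota(x,t)$ for all $t>0$, $x\in\R^2$ and $\iota\in\{0,+,-\}$.
\end{prop}

The proof is given in the appendix. The operator $\dv(x\,\cdot)$ acts on the Fourier side as $-\xi\cdot\nabla_\xi$. So if $g=U(-t)P_N\psi(t)$, then \eqref{comm} shows that $-\xi\cdot\nabla_\xi\widehat g$ is the Fourier transform of
\begin{equation}\label{rad}
U(-t)\big(P_N(S+1-2tL)\psi+\tilde P_N\psi\big).
\end{equation}

\subsection{Local theory}\label{local}

By \cite{HLRRW}, the IVP is locally well-posed in $H^m$, $m\ge2$, and the solution continues in $H^m$ as long as $\int\|\nabla u\|_\infty dt$ is finite. Let $u_0$ be a Schwartz function, and set
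\[
\cU_j=\{\partial_x^\alpha S^iu:\ |\alpha|+i\le j\}.
\]
The functions $S^iu$ are the derivatives of the family of solutions $u^\lambda$ with respect to $\log\lambda$. By Leibniz's rule, each $\vp\in\cU_j$ satisfies
\begin{equation}\label{eqphi}
L\vp=\sum c\,\cN(\vp',\vp'').
\end{equation}
The sum is finite and symmetric in $\vp',\vp''$, the $c$ are constants, and $\vp'\in\cU_{j'}$, $\vp''\in\cU_{j''}$ with $j'+j''\le j$.

Apart from lower order terms, \eqref{eqphi} is the linearization of \eqref{HBO}. The usual energy estimates and the weighted estimates in the proof of \cite[Proposition 1.1]{R} apply to it. They give $\la x\ra\vp\in C^1_tH^\infty_x$ on the interval of existence. Hence also $\vp\in C^1_t\dot H^{-1/2}$, because $\la x\ra^{-1}L^2\subset L^{4/3}\subset\dot H^{-1/2}$. Take $r=4k+4$. At $t=0$ we have $S^iu=(x\cdot\nabla+1)^iu_0$, and $\|\la x\ra^j\partial^\alpha u_0\|_2\lesssim\ve$ for $j+|\alpha|\le r$ by interpolation. So for small $\ve$ the solution exists on $[0,1]$, and
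\begin{equation}\label{short}
\sup_{0\le t\le1}\|\la x\ra\vp(t)\|_2\lesssim\ve,\qquad\vp\in\cU_{2k+1}.
\end{equation}
By Proposition \ref{free} and \eqref{rad}, it follows that for $\vp\in\cU_k$ the quantity $\|\vp\|_{\cD(t)}$ is finite and continuous in $t>0$, and is $O(\ve)$ on $[1/2,1]$.

\section{An estimate for the linearized flow}

In this section $T\ge1$, $I=[T,T']\subset[T,2T]$, $N_*=T^{-1/2}$, and $\tau_N,\rho_N$ are evaluated at $t=T$. We say that $\vp$ is \emph{admissible} if, for $t\in I$,
\begin{equation}\label{adm}
\|\vp\|_{\cD(t)}\le\ve_1,\qquad\text{and}\qquad \|L\vp_N\|_\infty\le\ve_1z_NNT^{-1}\tau_N^{-1/3}\quad\text{for }N\ge N_* .
\end{equation}

\begin{prop}\label{lin}
Let $v\in C^1(I;H^\infty)$ be a vector function with $Lv=E+F$. Suppose that each component of $E$ is a finite sum of terms $\cT_m(\vp,v^j)$, where $v^j$ is a component of $v$, $\vp$ is admissible, and $m\in\cS(|\zeta|^{1/2}|\xi|^{1/2})$. If $\ve_1$ is small, independently of $T$, then
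\[
\sup_I\|v\|_2\le(1+C\ve_1)\|v(T)\|_2+CT\sup_I\|F\|_2 .
\]
\end{prop}

For $v$ of frequency $N$ define
\begin{gather*}
|v|_{N,n}=\sup_{c\in\R,\ \rho\ge T^{1/2}}(N/\rho)^{1/2}\|v\|_{L^2(I\times\{|n\cdot x-c|\le\rho\})},\\
\|v\|_{X_N}=\|v\|_{L^\infty_IL^2}+|v|_{N,e_1}+\sum_\pm|P^0v|_{N,n_\pm}+\mathbf 1_{N\ge N_*}N^{-1/2}T^{1/4}\|Lv\|_{L^2_IL^2}.
\end{gather*}
These norms are translation invariant, so convolution with an $L^1$ kernel is bounded on $X_N$. Note that
\begin{equation}\label{triv}
|v|_{N,n}\le(N/N_*)^{1/2}\|v\|_{L^\infty_IL^2}\quad\text{for every }n .
\end{equation}
Below, $N_0,N_1,N_2$ are the dyadic sizes of $\eta,\zeta,\xi$. We write $\mu=\min(N_1,N_2)$ and $z_0,\rho_0,\tau_0$ for $z_{N_0},\rho_{N_0},\tau_{N_0}$. Either $N_0\sim N_{\max}$, or $N_0\ll N_1\sim N_2$.

\begin{lemma}\label{tri}
Let $\vp$ be admissible and $m\in\cS(1)$. Let $v,w$ have frequencies $N_1,N_2$ and unit norm in $X_{N_1},X_{N_2}$. Then
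\begin{align}
\|\vp_{N_0}v\|_{L^2_IL^2}&\lesssim\ve_1z_0\,\rho_0^{-1}\la\tau_0\ra^{1/6}\min(T,\rho_0/N_1)^{1/2},\label{bil}\\
\Big|\int_I\la\cT_m(\vp_{N_0},v),w\ra\,dt\Big|&\lesssim\ve_1z_0\,N_{\max}^{-1}(N_{\max}/\mu)^{1/3}.\label{tril}
\end{align}
\end{lemma}

\begin{proof}
We omit the factor $\ve_1z_0$. For \eqref{bil}, use \eqref{H} and sum over the strips $|x_1|\le2^j\rho_0$. For \eqref{tril} we split all three functions by means of $P^0,P^\pm$.

\emph{Case 1: the coefficient is $P^0\vp_{N_0}$, or $N_0\le N_*$.} The coefficient is then bounded by $H^0_{N_0}$. If $N_0\sim N_{\max}$, the integral is $O(T/\rho_0)=O(1/N_0)$. Otherwise $|v|_{N_1,e_1}$ and $|w|_{N_2,e_1}$ give the bound
\[
\sum_{j\ge0}2^{-j(1+\kappa)}\rho_0^{-1}\cdot2^j\rho_0/N_1\lesssim1/N_{\max}.
\]

\emph{Case 2: the coefficient is $P^\pm\vp_{N_0}$ with $N_0>N_*$, and one of the other factors carries $P^0$ or has frequency at most $N_*$.} Say this factor is $w$; the other case is identical. Then $|w|_{N_2,n_\pm}\lesssim1$. Since $\tau_0^{1/6}=(\rho_0/T^{1/2})^{1/3}$,
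\[
H^\pm_{N_0}\lesssim H^0_{N_0}+\sum_{j\ge0}\ \sum_{T^{1/2}\le\rho\lesssim\rho_0}2^{-j}\rho_0^{-1}(\rho_0/\rho)^{1/3}\,\mathbf 1_{|x_1|\le2^j\rho_0}\mathbf 1_{|n_\pm\cdot x|\le\rho},
\]
where $\rho$ runs over dyadic multiples of $T^{1/2}$. The first term was treated in Case 1. The rest contributes at most a constant times
\[
\sum_\rho\rho_0^{-1}(\rho_0/\rho)^{1/3}\min(T,\rho_0/N_1)^{1/2}\min(T,\rho/N_2)^{1/2}.
\]
If $N_0\ll N_1\sim N_2$, this is $O(1/N_1)$. If $N_0\sim N_{\max}$, then using $\rho_0=N_0T$ it is at most
\[
N_0^{-1}\sum_\rho(N_0T/\rho)^{1/3}\min\big(1,\rho/(N_2T)\big)^{1/2}\lesssim N_0^{-1}(N_0/N_2)^{1/3}.
\]

\emph{Case 3: each of the three factors carries $P^+$ or $P^-$, and $N_{\min}>N_*$.} By Lemma \ref{res}(ii), on the relevant cones $m=m'\Phi$ with $m'\in\cS(N_{\min}^{-1}N_{\max}^{-1})$. We apply \eqref{R1} and integrate by parts in time. The result is bounded by $N_{\min}^{-1}N_{\max}^{-1}$ times
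\[
\|\vp_{N_0}\|_{L^\infty_{t,x}}+T\|L\vp_{N_0}\|_{L^\infty_{t,x}}+\|Lv\|_{L^2_{t,x}}\|\vp_{N_0}w\|_{L^2_{t,x}}+\|Lw\|_{L^2_{t,x}}\|\vp_{N_0}v\|_{L^2_{t,x}},
\]
up to translations of the factors. The first term is $O(N_0\tau_0^{-5/6})=O(N_*)$. By \eqref{adm}, the second is $O(N_0^{1/3}N_*^{2/3})$. Since $N_1\lesssim\max(N_0,N_2)$, we have $N_1\min(T,\rho_0/N_2)\lesssim\rho_0$. So by \eqref{bil} and \eqref{H} the third term is
\[
O\big(T^{-1/4}\rho_0^{-1/2}\tau_0^{1/6}\big)=O(N_*),
\]
and so is the fourth. Finally, $N_0^{1/3}N_*^{2/3}\lesssim N_{\min}(N_{\max}/\mu)^{1/3}$, whether $N_{\min}=N_0$ or $N_{\min}=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $X^2=\sum_N\|v_N\|_{X_N}^2$, which is finite by \eqref{triv} and the regularity of $v$. Let $f=T\sup_I\|F\|_2$. Multiplying \eqref{tril} by $(N_1N_2)^{1/2}$ leaves the factor $\ve_1z_0(\mu/N_{\max})^{1/6}$, which is summable. Hence, for any functions $w^N$ of frequency $N$ and any $t^N\in I$,
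\begin{equation}\label{sum1}
\sum_N\Big|\int_T^{t^N}\la Lv,w^N\ra\,dt\Big|\lesssim(\ve_1X+f)\Big(\sum_N\|w^N\|_{X_N}^2\Big)^{1/2}.
\end{equation}
Next, by \eqref{bil} and \eqref{H}, a dyadic piece of $N_2^{-1/2}T^{1/4}P_{N_2}E$ has norm in $L^2_IL^2$ at most a constant times
\[
\ve_1z_0\la\tau_0\ra^{-1/12}\min(1,N_1T/\rho_0)^{1/2}\|v_{N_1}\|_{X_{N_1}}.
\]
For $N_0\ll N_1\sim N_2$ we sum using $\sum z_0<\infty$. For $N_0\sim N_{\max}$ and $N_2\ge N_*$, the sum over $N_1$ is geometric, and $N_2$ takes $O(\log(2+\tau_0))$ values. Thus
\begin{equation}\label{sum2}
\sum_{N\ge N_*}N^{-1}T^{1/2}\|Lv_N\|_{L^2_IL^2}^2\lesssim(\ve_1X+f)^2.
\end{equation}

It remains to control the strip norms. By \eqref{triv} we may assume $N\ge N_*$. Let $(y,n)$ be $(v_N,e_1)$ or $(P^0v_N,n_\pm)$. By \eqref{geom}, $h=n\cdot\nabla\omega\sim N$ on the Fourier support of $y$. Fix a bounded function $\vartheta_0$ whose derivative is a positive Schwartz function. For $\rho\ge T^{1/2}$ and $c\in\R$ put
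\[
\vartheta=\vartheta_0\big((n\cdot x-c)/\rho\big),\qquad \vartheta'=\rho^{-1}\vartheta_0'\big((n\cdot x-c)/\rho\big).
\]
Since $\nabla\omega$ is Lipschitz, Taylor's formula on the Fourier side gives
\begin{equation}\label{cm}
[L,\vartheta]=-\vartheta'h(D)+O_{L^2\to L^2}(\rho^{-2}).
\end{equation}
Let $h_1$ be a smooth real symbol of size $N^{1/2}$, supported in $|\xi|\sim N$, which equals $h^{1/2}$ on the Fourier support of $y$. The commutator $[h_1(D),\vartheta']$ has norm $O(N^{-1/2}\rho^{-2})$. Consequently
\[
\frac d{dt}\la\vartheta y,y\ra+\int\vartheta'|h_1(D)y|^2dx=2\operatorname{Re}\la Ly,\vartheta y\ra+O(\rho^{-2}\|y\|_2^2).
\]
We integrate over $I$ and use $T\rho^{-2}\le1$. Since $y$ is the convolution of $h_1(D)y$ with a kernel of mass $O(N^{-1/2})$, we obtain
\begin{equation}\label{smooth}
|y|_{N,n}^2\lesssim\|v_N\|_{L^\infty_IL^2}^2+\sup_{c,\rho}\Big|\int_I\la Lv,w\ra\,dt\Big|,
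\end{equation}
where $w=P_N(\vartheta y)$ if $n=e_1$, and $w=P^0P_N(\vartheta y)$ if $n=n_\pm$.

We claim that $\|w\|_{X_N}\lesssim\|v_N\|_{X_N}$. The first two terms of the norm are clear, since $\vartheta$ is bounded. For the third, write $P^0w=\vartheta\Pi y+[\Pi,\vartheta]y$, where $\Pi=P^0P_N$ or $(P^0)^2P_N$. The function $\Pi y$ is the convolution of $P^0v_N$ with an $L^1$ kernel. The commutator has norm $O(1/(N\rho))=O(N_*/N)$ on $L^2$, so \eqref{triv} applies to it. For the last term, \eqref{cm} gives
\[
\|Lw\|_{L^2_IL^2}\lesssim\|Lv_N\|_{L^2_IL^2}+(N/\rho)^{1/2}|y|_{N,n}+T^{1/2}\rho^{-2}\|v_N\|_{L^\infty_IL^2}\lesssim N^{1/2}T^{-1/4}\|v_N\|_{X_N}.
\]
This proves the claim.

Now combine \eqref{sum1}, \eqref{sum2} and \eqref{smooth} with the energy identity for each $v_N$, in which $w^N=P_Nv_N$. We get
\[
X^2\lesssim\|v(T)\|_2^2+(\ve_1X+f)X+(\ve_1X+f)^2,
\]
whence $X\lesssim\|v(T)\|_2+f$. Finally, \eqref{sum1} with $w^N=v_N$ yields $\|v(t)\|_2^2\le\|v(T)\|_2^2+C(\ve_1X+f)X$, and the proposition follows.
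\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u_0$ be a Schwartz function and $\ve_1=\ve^{2/3}$. Assume that for $1/2\le t\le T^*$,
\begin{align}
\|\vp\|_{\dot H^{-1/2}}&\le\ve_1t^\delta,&&\vp\in\cU_{2k},\label{B1}\\
\|(|D|+t^{-1/2})^{1/2}J\vp\|_2&\le\ve_1t^{1/4+\gamma},&&\vp\in\cU_k,\label{B2}\\
\|\vp\|_{\cD(t)}&\le\ve_1,&&\vp\in\cU_k.\label{B3}
\end{align}
By Section \ref{local}, these bounds hold on $[1/2,1]$ with $C\ve$ in place of $\ve_1$. We shall prove that they hold with $C\ve$ on all of $[1/2,T^*]$. Unless stated otherwise, $\vp,\psi,\vp',\vp''$ denote elements of $\cU_k$.

\subsection{Consequences of the assumptions}

By \eqref{B1},
\begin{equation}\label{L2}
\|\vp_N\|_2\lesssim\ve_1t^\delta N^{1/2}\la N\ra^{-k/2},\qquad\vp\in\cU_{3k/2}.
\end{equation}
Since $k\delta$ is large, a multilinear term containing such a factor at a frequency $N>t^\delta$ gains $t^{-10}N^{-10}$. We disregard these terms. Frequencies below $t^{-20}$ are handled likewise by Bernstein's inequality. A sum over the remaining dyadic frequencies costs a logarithm, which is absorbed by $t^\delta$. These conventions are not used for the terms $E$ to which Proposition \ref{lin} is applied, or for the term $\cT_{b_l}(\vp,J\psi)$ in Lemma \ref{nl}.

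From \eqref{B3} and \eqref{H} we get the first of the bounds
\begin{equation}\label{Linf}
\|\vp_N\|_\infty\lesssim\ve_1z_NN\la\tau_N\ra^{-\frac56},\qquad
\|\vp_N\|_\infty\lesssim\ve_1t^{-\frac1{130}+\delta}N\tau_N^{-\frac45},\qquad
\sum_N\|\vp_N\|_\infty\lesssim\ve_1t^{-\frac{15}{26}+\delta}.
\end{equation}
For the other two we also use $\|\vp_N\|_\infty\lesssim\ve_1t^\delta N^{3/2}$, which follows from \eqref{L2}. The second bound is a geometric mean in which this estimate has weight $2/65$. The third follows by splitting the sum at $N=t^{-5/13}$.

In \eqref{eqphi}, an output frequency $N$ requires an input frequency $\gtrsim N$. So for $\tau_N\gtrsim1$, \eqref{Linf} gives
\[
\|L\vp_N\|_\infty\lesssim\ve_1^2N\cdot z_NN\tau_N^{-5/6}\cdot t^{-1/2}=\ve_1^2z_NNt^{-1}\tau_N^{-1/3}.
\]
Hence \emph{every $\vp\in\cU_k$ is admissible} on each interval $I\subset[T,2T]\cap[1,T^*]$.

We have $\|H_N^\iota\|_2\lesssim1$. Together with \eqref{B2}, this gives
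\begin{equation}\label{Jb}
\|\vp_N\|_2\lesssim\ve_1,\qquad \|J\vp\|_2\lesssim\ve_1t^{1/2+\gamma},\qquad \|P_NJ\vp\|_2\lesssim\ve_1t^\gamma N^{-1}\tau_N^{1/4}.
\end{equation}
Moreover, $\int(H_N^\iota)^4dx_2\lesssim\rho_N^{-3}\la x_1/\rho_N\ra^{-2}\log(2+\tau_N)$. So for $N\le t^\delta$, $c\in\R$ and $0<\rho\le\infty$,
\begin{equation}\label{L4}
\|\vp_N\|_{L^4(|x_1-c|\le\rho)}\lesssim\ve_1t^\delta\rho_N^{-1/2}\min(1,\rho/\rho_N)^{1/4}.
\end{equation}

Twice we shall need one more factor $S$. Given a function $G$ and $t\ge1$, view $h=P_NG^\lambda(t)$, for $2^{-1/2}\le\lambda\le1$, as a function of $\log\lambda$ with values in $L^2$ or $L^4$. Then $h^{(j)}=P_N(S^jG)^\lambda(t)$, and the Landau-Kolmogorov inequality gives
\begin{equation}\label{LK}
\sup\|h'\|\lesssim\big(\sup\|h\|\big)^{1-1/j}\big(\sup\|h\|+\sup\|h^{(j)}\|\big)^{1/j}.
\end{equation}
We use $j=k/4$, so that $t^{C/j}\le t^\delta$. Taking $G=\vp$ and using \eqref{L2}, \eqref{L4} and Bernstein's inequality, we obtain for $t\geq 1$
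\begin{equation}\label{L4S}
\|\vp_N\|_4+\|P_NS\vp\|_4\lesssim\ve_1t^{2\delta}\min\big(N,(Nt)^{-1/2}\big).
\end{equation}
The sum over $N$ of the right-hand side is $O(\ve_1t^{-1/3+2\delta})$.

\begin{lemma}\label{nl}
If $\tau_N\gtrsim1$, then
\[
t\|P_N\cN_l(\vp,\psi)\|_2\lesssim\ve_1^2t^{-1/150}\tau_N^{-3/10},\qquad t\|L\vp_N\|_2\lesssim\ve_1^2t^{C\delta}.
\]
\end{lemma}

\begin{proof}
We may assume $N\le t^\delta$, so that $\tau_N\le t^{1+2\delta}$. Apply \eqref{split} and \eqref{R3}. By \eqref{classes}, \eqref{Linf} and \eqref{Jb}, the terms $\cT_{b_l}(J\vp,\psi)$ and $\cT_{\dv b_l}(\vp,\psi)$ contribute
\[
\ve_1^2t^\gamma N^{-1}\tau_N^{1/4}\,t^{-15/26+\delta}=\ve_1^2\tau_N^{-1/4}t^{-1/13+\gamma+\delta}.
\]
This suffices because $1/13-1/20>1/150$. For $\cT_{b_l}(\vp,J\psi)$, expand $b_l$ in a Fourier series in $\eta$ on the region $|\eta|\sim N$. The coefficients are bounded functions of $\zeta$ and decay rapidly. So this term contributes
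\[
\sum_{N'\sim N}\|\vp_{N'}\|_\infty\|J\psi\|_2\lesssim\ve_1^2t^{-1/130+\gamma+\delta}\tau_N^{-3/10}.
\]
The first estimate follows. For the second it remains to observe that, by \eqref{L4},
\[
t\|P_N\cN_h(\vp,\psi)\|_2\lesssim\ve_1^2t^{2\delta}\sum_{N'\gtrsim N}N/N'.\qedhere
\]
\end{proof}

\subsection{Improvement of \eqref{B1}}

Let $v=(|D|^{-1/2}\vp)_{\vp\in\cU_{2k}}$. In each term of \eqref{eqphi} one factor belongs to $\cU_k$, and we take it as the coefficient. The resulting symbols are multiples of $\xi_1|\xi|^{-1/2}|\zeta|^{1/2}\in\cS(|\zeta|^{1/2}|\xi|^{1/2})$. Proposition \ref{lin} with $F=0$, applied on successive dyadic intervals, gives
\[
\|v(t)\|_2\lesssim\ve(1+C\ve_1)^{\log_2t}\le\ve t^\delta .
\]

\subsection{Improvement of \eqref{B2}}

Fix $I=[T,T']\subset[T,2T]\cap[1,T^*]$, and put $\Lambda(\xi)=(|\xi|+N_*)^{1/2}$. Let $\varpi(\xi)$ be a smooth function of $|\xi|/N_*$, equal to $0$ for $|\xi|\le N_*$ and to $1$ for $|\xi|\ge2N_*$. By \eqref{eqphi} and \eqref{R2},
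\[
LJ\vp=\sum c\Big(\cN(J\vp',\vp'')+it\cT_{\Theta\xi_1\chi}(\vp',\vp'')-\cT_{\nabla_\eta(\xi_1\chi)}(\vp',\vp'')\Big).
\]
In the middle term we insert
\[
\xi_1\chi=(1-\varpi)\xi_1\chi_h+\varpi a\Phi+(b_l+\varpi b_h)\cdot(p-q).
\]
By \eqref{R1}, the part containing $\Phi$ is removed by the correction
\[
Y_\vp=\sum c\,t\,\cT_{\varpi a\Theta}(\vp',\vp'').
\]
To the part containing $p-q$ we apply \eqref{R3}. In the resulting terms with $b_h$ and $J$ we use \eqref{radial}. There $\eta\cdot\widehat{J\vp'}$ is a multiple of the Fourier transform of $\dv J\vp'=(S+1)\vp'-2tL\vp'$, and similarly for $\zeta\cdot\widehat{J\vp''}$. After exchanging arguments where necessary, $L(J\vp+Y_\vp)$ is thus a finite sum of terms of the following types, with $J$ standing for one of its components:
\begin{itemize}
\item[(I)] $\cT_m(\vp,J\psi)$, with $m\Lambda(\xi)/\Lambda(\zeta)\in\cS(|\zeta|^{1/2}|\xi|^{1/2})$;
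\item[(II)] $\cT_m(\vp,\psi)$, with $m\in\cS(1)$ supported in $|\zeta|\lesssim|\eta|$;
\item[(III)] $t\cT_m(\vp,\psi)$, with $m\in\cS(|\xi||\eta|)$ supported in $|\eta|\sim|\zeta|$, $|\xi|\le2N_*$;
\item[(IV)] $\cT_m(\vp,\psi)$, $\cT_m(S\vp,\psi)$ and $t\cT_m(L\vp,\psi)$, with $m\in\cS(|\eta|/|\xi|)$ supported in $|\eta|\sim|\zeta|$, $|\xi|\ge N_*$.
\end{itemize}
We check the symbol bound in (I), where $\zeta$ is the frequency of $J\psi$. The terms coming from $\cN$ have $m\in\cS(|\xi|)$ and $|\xi|\lesssim|\zeta|$. Those coming from $\Theta b_l$ have $m\in\cS(\min(|\eta|,|\zeta|))$ and $|\zeta|\lesssim|\xi|$, so that $\Lambda(\xi)/\Lambda(\zeta)\lesssim(|\xi|/|\zeta|)^{1/2}$. Those coming from \eqref{radial} have $m\in\cS(|\zeta|)$ and $N_*\le|\xi|\lesssim|\zeta|$. In each case the bound follows.

Let $v=\big(\Lambda(D)(J\vp+Y_\vp)\big)_{\vp\in\cU_k}$. In (I) we write $\Lambda(D)J\psi=v_\psi-\Lambda(D)Y_\psi$. Then $Lv=E+F$, with $E$ as in Proposition \ref{lin}, and $F$ consists of $\Lambda(D)$ applied to (II)--(IV), together with the terms
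\begin{itemize}
\item[(V)] $\cT_m(\vp,\Lambda(D)Y_\psi)$, with $m\in\cS(|\zeta|^{1/2}|\xi|^{1/2})$.
\end{itemize}

\begin{lemma}\label{source}
On $I$ we have $\|\Lambda(D)Y_\vp\|_2\lesssim\ve_1^2T^{1/4+C\delta}$ and $\|F\|_2\lesssim\ve_1^2T^{-3/4+C\delta}$.
\end{lemma}

\begin{proof}
We omit powers of $\ve_1$ and factors $T^{C\delta}$. In (II)--(IV), $N$ is the output frequency, $N'$ is the size of $\eta$, and $\tau=\tau_N$, $\tau'=\tau_{N'}$.

\emph{Types (II) and (III).} We have $\Lambda(N')\rho_{N'}^{-1/2}\lesssim T^{-1/2}$, and $\rho_{N''}\ge T^{1/2}$ for every $N''$. So \eqref{L4} bounds (II) by $T^{-3/4}$. It bounds (III) by $N_*^{1/2}\cdot TN_*N'\rho_{N'}^{-1}\le T^{-3/4}$.

\emph{The correction and type (V).} Only frequencies $N\gtrsim N_*$ occur in $Y_\psi$. Its symbol is $t$ times an element of $\cS(|\eta|/|\xi|)$. By \eqref{L4},
\begin{equation}\label{Yb}
\|P_N\Lambda(D)Y_\psi\|_{L^2(|x_1-c|\le\rho)}\lesssim N^{-1/2}\min\big(1,\rho/(NT)\big)^{1/2}.
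\end{equation}
The choice $\rho=\infty$ gives the first assertion. For (V) we use the notation of Section 3 and sum over the strips $|x_1|\le2^j\rho_0$. By \eqref{H} and \eqref{Yb}, a dyadic piece is bounded by
\[
N_2^{1/2}\rho_0^{-1}\la\tau_0\ra^{1/6}\min\big(1,\rho_0/(N_1T)\big)^{1/2}\lesssim T^{-1/2}\rho_0^{-1/2}\la\tau_0\ra^{1/6}\lesssim T^{-3/4}.
\]
Here we used $N_2\lesssim\max(N_0,N_1)$ and $N_0T\le\rho_0$.

\emph{Type (IV).} By \eqref{L4S}, the first two terms are bounded by $N^{-1/2}N'(N'T)^{-1}\lesssim T^{-3/4}$. For the third, note that
\begin{equation}\label{scal}
N^{-1/2}N'^2=T^{-3/4}\tau^{-1/4}\tau'.
\end{equation}
So \eqref{Linf} gives the bound $T^{-3/4}\tau^{-1/4}\tau'^{1/6}\cdot t\|L\vp_{N'}\|_2$. By Lemma \ref{nl} this suffices if $N\sim N'$. For all $N$ it also suffices for the part of $L\vp$ that comes from $\cN_l$.

There remains $t\cT_m(\cN_h(\vp',\vp''),\psi)$ with $N\ll N'$. Call the three input frequencies $\eta^1,\eta^2,\eta^3$, and localize to
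\[
|\eta^1|\sim|\eta^2|\sim N''\gtrsim N'\sim|\eta^3|,\qquad|\eta^1+\eta^2+\eta^3|\sim N.
\]
The trilinear symbol has size $N'^2/N$. With $p^j=\nabla\omega(\eta^j)$ we have
\[
|p^1-p^2|+|p^1-p^3|\gtrsim N''.
\]
For $N''\gg N'$ this follows from \eqref{geom}. For $N''\sim N'$ it follows from Lemma \ref{res}(i) and compactness, because $\nabla\omega$ is even and $N/N'$ is small. Hence $1=\sum_{j=2,3}c^j\cdot(p^1-p^j)$, where
\[
c^j=\frac{p^1-p^j}{|p^1-p^2|^2+|p^1-p^3|^2}=O(1/N'').
\]
All symbols here are smooth in $(\eta^1+\eta^2+\eta^3,\eta^3,\eta^1)$ on the scales $(N,N',N'')$.

We integrate by parts as in \eqref{R3} in the variables $(\eta^1,\eta^j)$, keeping the output frequency fixed. This removes the factor $t$ and leaves symbols of size $N'^2/(NN'')$. One of the three inputs is replaced by $J$ applied to it, or else a factor $O(1/N')$ appears, which we attach to $\psi$. We put that input in $L^2$ and the other two in $L^\infty$, using \eqref{Jb} and the second bound in \eqref{Linf}. The gain $t^{-1/130}$ absorbs $t^\gamma$. Including the weight $\Lambda(N)$, and with $\tau''=\tau_{N''}$, we obtain
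\[
\frac{N^{-1/2}N'^2}{N''}\Big(N'^{-1}\tau'^{1/4}\,N''^2\tau''^{-8/5}+\tau''^{1/4-4/5}N'\tau'^{-4/5}\Big)\lesssim N^{-1/2}N'^2\tau'^{-27/20}.
\]
By \eqref{scal} this is $O(T^{-3/4})$.
\end{proof}

Let $\mathcal J(t)^2=\sum_{\vp\in\cU_k}\|(|D|+t^{-1/2})^{1/2}J\vp(t)\|_2^2$. The weight decreases with $t$, so Proposition \ref{lin} and Lemma \ref{source} give
\[
\mathcal J(t)\le(1+C\ve_1)\mathcal J(T)+C\ve_1^2T^{1/4+\gamma},\qquad t\in I .
\]
We have $1+C\ve_1<2^{1/4}$ and $\ve_1^2\le\ve$. Iteration over dyadic intervals therefore yields $\mathcal J(t)\lesssim\ve t^{1/4+\gamma}$.

From now on, \eqref{L2} and the bounds for $J\vp$ in \eqref{Jb} hold with $\ve$ in place of $\ve_1$.

\subsection{Improvement of \eqref{B3}}

Fix $\vp\in\cU_k$ and $N$, and write $\tau=\tau_N$.

\emph{Case 1: $1\le t\le N^{-2}$.} Let $g=U(-t)\vp_N(t)$. By \eqref{L4S},
\[
t\|L\vp_N\|_2\lesssim\ve_1^2Nt^{1/3+C\delta}.
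\]
So \eqref{rad} and \eqref{L2} give $A_1\lesssim\ve N^{1/4}$, and \eqref{Jb} gives $A_*\lesssim\ve N^{-2\gamma}$. Applying \eqref{rad} twice, together with \eqref{eqphi}, \eqref{R1} and \eqref{L2}, we get the crude bound $A_2\lesssim\ve t^C\le\ve N^{-2C}$. Since $\kappa$ is small, $[g]\lesssim\ve N^{1/10}\le\ve z_N$. Proposition \ref{free} gives the desired estimate.

\emph{Case 2: $t\ge t_N:=\max(1,N^{-2})$.} With the terms of \eqref{eqphi}, put
\[
B=\sum c\,\cT_a(\vp',\vp''),\qquad\tilde\vp=\vp+B,\qquad G=tL\tilde\vp .
\]
These are used only at frequencies with $\tau\gtrsim1$.

We first estimate $B$. By \eqref{kernel}, \eqref{classes}, \eqref{H} and \eqref{B3},
\begin{equation}\label{Bpt}
|P^\iota B_N|\lesssim\frac{\ve_1^2}{Nt}\sum_{N'\gtrsim N}z_{N'}\tau_{N'}^{-2/3}\Big\la\frac x{N't}\Big\ra^{-1-\kappa}
\lesssim\ve_1^2z_NH_N^0\sum_{N'\gtrsim N}\Big(\frac N{N'}\Big)^{\frac13-2\kappa}\lesssim\ve z_NH_N^0 .
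\end{equation}
By \eqref{L4S},
\begin{equation}\label{BL2}
\|B_N\|_2+\|P_NSB\|_2\lesssim\ve N^{-1}t^{-2/3+C\delta}.
\end{equation}
By \eqref{R2}, and then \eqref{Linf}, \eqref{Jb} and \eqref{L4},
\begin{equation}\label{JB}
N\|P_NJB\|_2\lesssim\ve_1^2\sum_{N'\gtrsim N}\Big(t^\gamma\tau_{N'}^{1/4-5/6}+t^{2\delta}\,\frac{tN'+N^{-1}}{N't}\Big)\lesssim\ve t^\gamma,
\end{equation}
where, by our convention, the sum is restricted to $N'\le t^\delta$.

Next, \eqref{split} and \eqref{R1} give
\[
G=\sum c\Big(t\cN_l(\vp',\vp'')+it\cT_{b_h\cdot(p-q)}(\vp',\vp'')+t\cT_a(L\vp',\vp'')+t\cT_a(\vp',L\vp'')\Big).
\]
The first term is covered by Lemma \ref{nl}. To the second we apply \eqref{R3}. In it and in the last two terms, the inputs have a common frequency $N'\gtrsim N$. We estimate one input in $L^2$ by \eqref{Jb} or Lemma \ref{nl}, and the other in $L^\infty$ by the second bound in \eqref{Linf}. By \eqref{classes}, the contribution to $\|G_N\|_2$ is at most a constant times
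\[
\ve_1^2t^{-1/130+2\gamma}\frac{N'}N\tau_{N'}^{1/4-4/5}=\ve_1^2t^{-1/130+2\gamma}\,\tau^{-1/2}\tau_{N'}^{-1/20}.
\]
Summing over $N'$ gives the first of the bounds
\begin{equation}\label{Gb}
\|G_N\|_2\lesssim\ve t^{-1/150}\tau^{-3/10},\qquad\|P_NSG\|_2\lesssim\ve t^{-1/200}\tau^{-3/10}.
\end{equation}
The second follows from \eqref{LK} if $N\le t^\delta$, and directly from \eqref{L2} otherwise. Indeed, by \eqref{eqphi} and \eqref{R1}, the functions $S^jG$ with $j\le k/4$ are multilinear expressions in $\cU_{3k/2}$ with homogeneous symbols, and so $\|P_NS^jG\|_2\lesssim\ve t^C\la N\ra^{-k/4}$.

Let $g(t)=U(-t)\tilde\vp_N(t)$. Consider the piece $g(t_N)$, and the pieces $g(t'')-g(t')$ with $t_N\le t'\le t''\le2t'$. For the former put $t'=t_N$, and in both cases put $\tau'=N^2t'$. We claim that each piece satisfies
\begin{equation}\label{pieces}
A_1\lesssim\ve t'^{-1/200}\tau'^{-3/10},\qquad A_*\lesssim\ve t'^\gamma\tau'^{1/4},\qquad A_2\lesssim\ve t'^C .
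\end{equation}
The second bound follows from \eqref{Jb}, \eqref{BL2} and \eqref{JB}. The third is the same crude estimate as in Case 1.

For the first bound we use \eqref{rad}. In the case of $g(t_N)$, it follows from \eqref{L2}, \eqref{BL2} and \eqref{Gb} when $N<1$, and from \eqref{L2} when $N\ge1$. For the differences, note that $tLS\tilde\vp=SG$. Therefore
\[
t\partial_t\,U(-t)\tilde\vp=U(-t)G,\qquad t\partial_t\,U(-t)S\tilde\vp=U(-t)SG,
\]
and each term arising from \eqref{rad} is controlled by \eqref{Gb}. This proves \eqref{pieces}.

Since $\frac12(\frac14-\frac3{10})=-\frac1{40}$ and $\kappa,\gamma$ are small, \eqref{pieces} implies that each piece has
\[
[\,\cdot\,]\lesssim\ve\,t'^{-1/500}\tau'^{-1/50}.
\]
Write $g(t)$ as $g(t_N)$ plus the differences over the dyadic intervals from $t_N$ to $t$, and apply Proposition \ref{free} at time $t$ to every piece. We find
\[
|P^\iota\tilde\vp_N(x,t)|\lesssim\ve\min(N^{1/250},N^{-1/25})\,H_N^\iota\le\ve z_NH_N^\iota .
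\]
Together with \eqref{Bpt}, this gives $\|\vp\|_{\cD(t)}\lesssim\ve$.

\subsection{End of the proof}

For small $\ve$ we have $C\ve<\ve_1/2$. By continuity and Section \ref{local}, the solution exists for all $t\ge0$, and \eqref{B1}--\eqref{B3} hold with $C\ve$ in place of $\ve_1$. The bound for $\|u\|_\infty$ follows from \eqref{Linf}, since $15/26>4/7$.

Let $W$ be the expression in large parentheses in \eqref{decay}. For $N\le1$ we have $NH_N^\iota\lesssim t^{-1}W$, and we apply \eqref{B3} to $u$, gaining at least one factor $N$ from $\partial_x^\alpha$. For $N\ge1$ we have $H_N^\iota\lesssim t^{-1}W$, and we apply \eqref{B3} to $\partial_x^\alpha u$. Since $\sum z_N<\infty$, this proves (i).

Let $\vp=\partial_x^\alpha u$ with $|\alpha|\le s$, and let $1\le t\le t'\le2t$. The frequencies $N\le t^{-1/2}$ of $U(-t')\vp(t')-U(-t)\vp(t)$ contribute $O(\ve t^{-1/4+\delta})$ in $L^2$, by \eqref{L2}. The others contribute $O(\ve t^{-1/150})$, by \eqref{BL2} and \eqref{Gb}. Hence
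\[
\|U(-t')u(t')-U(-t)u(t)\|_{H^s}\lesssim\ve t^{-1/150}.
\]
Summation over dyadic times proves (ii) and the uniform bound in $H^s$. Negative times follow from the symmetry $u(x,t)\mapsto u(-x,-t)$.

Finally, approximate a general $u_0\in Z_{r,r}$ by Schwartz functions. The corresponding solutions are bounded in $H^s$, uniformly in time. By local well-posedness they converge in $H^2$, on compact time intervals, to the solution with datum $u_0$. The pointwise bounds and the last display pass to the limit. Since $\nabla u$ is bounded, $u\in C(\R;H^r)$. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{free}}

By scaling we may take $N=1$. Put $\rho=\max(t,1)$ and $R_x=\rho+|x|$, so that $H^0:=H^0_1\sim\rho^\kappa R_x^{-1-\kappa}$. We write $H^\pm=H^\pm_1$.

After a homogeneous partition of unity, and complex conjugation if necessary, $\widehat{P^\iota g}$ is supported in a narrow cone with coordinates $\xi=y(1,\sigma)$ or $\xi=y(\sigma,1)$, where $y\sim1$ and $|\sigma|\le2$. If $\iota=0$, the cone avoids $\ell_\pm$. Otherwise, by reflection, we may assume that $\iota=+$, that $\xi=y(1,\sigma)$, and that $\sigma$ is near $\sqrt2$. In either chart $y=\xi\cdot e$ with $e\in\{e_1,e_2\}$, and $y\partial_y=\xi\cdot\nabla_\xi$. Also $\omega=y^2\Omega(\sigma)$, with $\Omega=\la\sigma\ra$ or $\Omega=\sigma\la\sigma\ra$.

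We expand the amplitude, Jacobian included, in a Fourier series in $(y,\sigma)$, and multiply by a fixed cutoff $\chi_0$ with slightly larger support. This gives
\[
P^\iota U(t)g(x)=\sum_{\lambda,m\in\mathbb Z}c_{\lambda,m}I_m(x+\lambda e),\qquad I_m(x)=\iint e^{i(x\cdot\xi+t\omega(\xi)+m\sigma)}\chi_0\,dy\,d\sigma .
\]
Since $\la\lambda\ra^{1/2+\kappa}=\la\lambda\ra^{1/2-3\kappa}(\la\lambda\ra^2)^{2\kappa}$, H\"older's inequality yields
\begin{equation}\label{coef}
\sum_{\lambda,m}\la\lambda\ra^{1+2\kappa}\big(\la\lambda\ra+|m|\big)^{1+2\kappa}|c_{\lambda,m}|^2\lesssim[g]^2 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_m\la m\ra^{1+2\kappa}|c_m|^2\le1\quad\Longrightarrow\quad\Big|\sum_mc_mI_m(x)\Big|\lesssim H^\iota(x).
\end{equation}

Assume this for the moment. The terms with $|\lambda|>R_x/2$ contribute $O([g]R_x^{-1-2\kappa})$, by the Cauchy-Schwarz inequality, Plancherel's theorem and \eqref{coef}. By \eqref{claim}, the other terms contribute at most a constant times
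\[
[g]\Big(\sum_{|\lambda|\le R_x/2}\la\lambda\ra^{-1-2\kappa}H^\iota(x+\lambda e)^2\Big)^{1/2}\lesssim[g]H^\iota(x).
\]
In the last step we used $R_{x+\lambda e}\sim R_x$. For $\iota=+$ we also used $n_+\cdot e=1$ and the elementary bound
\[
\sum_\lambda\la\lambda\ra^{-1-2\kappa}\big(|X+\lambda|+\rho^{1/3}\big)^{-1/2}\lesssim\big(|X|+\rho^{1/3}\big)^{-1/2},\qquad X\in\R.
\]
So it suffices to prove \eqref{claim}. We fix a large constant $C_0$ and then a small constant $c_0$. For van der Corput's lemma and the method of stationary phase, see \cite[Chapter VIII]{St}.

\emph{Case 1: $|m|\ge c_0R_x$.} Write $x\cdot\xi=yX(\sigma)$, where $X$ is affine, and let
\[
K(\sigma)=\int e^{i(yX+ty^2\Omega)}\chi_0\,dy .
\]
Then $|K|\lesssim\la t\Omega\ra^{-1/2}$, and $|K|\lesssim\la X\ra^{-1}$ when $|X|\gg\la t\Omega\ra$. If $|x|\lesssim\rho$, the first bound gives $\int|K|^2d\sigma\lesssim\rho^{-1}\log(2\rho)$. If $|x|\gg\rho$, then either $|X|\gtrsim|x|$ for all relevant $\sigma$, or $|X'|\gtrsim|x|$. Moreover $|K|^2\lesssim\la X\ra^{-1}$ always, and $|K|^2\lesssim\la X\ra^{-2}$ for $|X|\gg\rho$. Thus in all cases
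\[
\int|K|^2d\sigma\lesssim R_x^{-1}\log(2\rho).
\]
By the Cauchy-Schwarz inequality in $\sigma$, these modes contribute $O(R_x^{-1-\kappa}(\log2\rho)^{1/2})=O(H^0)$.

\emph{Case 2: $|m|<c_0R_x$ and $|x|\ge C_0\rho$.} The gradient of the phase has size $|x|$, so $I_m=O(|x|^{-10})$. Since $\sum|c_m|\lesssim1$, this suffices.

\emph{Case 3: $|m|<c_0R_x$ and $|x|\le C_0\rho$.} For $t\le1$ there is nothing to prove, so let $t\ge1$. If $\iota=0$, then by \eqref{geom} the Hessian in $\xi$ of $\omega+(m/t)\sigma$ is uniformly nondegenerate, and $I_m=O(1/t)$.

Now let $\iota=+$, and put $\nu=x/t$. The phase is quadratic in $y$, with critical point and critical value
\[
y_*(\sigma)=-\frac{\nu_1+\sigma\nu_2}{2\la\sigma\ra},\qquad t\phi(\sigma)+m\sigma,\qquad\phi(\sigma)=-\frac{(\nu_1+\sigma\nu_2)^2}{4\la\sigma\ra}.
\]
Integration in $y$ gives
\[
I_m=t^{-1/2}\int e^{i(t\phi(\sigma)+m\sigma)}A(\sigma)\,d\sigma .
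\]
Here $A$ is independent of $m$, is bounded in $C^1$, and is $O(t^{-10})$ unless $y_*\sim1$. We restrict to the set where $y_*\sim1$, and put $\mathcal E=\nu_2+y_*\sigma/\la\sigma\ra$. Then $\nu+\nabla\omega(y_*(1,\sigma))=\mathcal E\,(-\sigma,1)$. Differentiating $\phi$ and using \eqref{geom}, we find
\begin{equation}\label{fold}
\phi'=y_*\mathcal E,\qquad\phi''=\frac{y_*^2(2-\sigma^2)}{2\la\sigma\ra^3}+O(|\mathcal E|),\qquad n_+\cdot\nu=-\frac{y_*(\sqrt2-\sigma)^2}{\la\sigma\ra}+O(|\mathcal E|).
\end{equation}

Split the modes into dyadic blocks $R/2<|m|\le R$, placing $m=0$ in the block $R=1$. Let $C_R$ be the $\ell^2$-norm of $(c_m)$ on a block, so that its $\ell^1$-norm there is $O(R^{1/2}C_R)$. For a small constant $c_1$ set
\[
\beta=\max\big(c_1|n_+\cdot\nu|,\ R/t,\ t^{-2/3}\big)\lesssim1 .
\]
We divide the domain of integration into
\[
\Sigma_1=\{|\phi'|\ge2\beta\},\qquad\Sigma_2=\{|\phi'|<2\beta,\ |\phi''|\ge\beta^{1/2}\},
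\]
and the remainder $\Sigma_3$. Since $\phi$ is algebraic of bounded degree, each set consists of boundedly many intervals on which $\phi'$ is monotone.

For each mode in the block, van der Corput's lemma bounds the integrals over $\Sigma_1$ and $\Sigma_2$ by constants times $(t\beta)^{-1}$ and $(t\beta^{1/2})^{-1/2}$. Both are at most $t^{-1/2}\beta^{-1/4}$, because $\beta\ge t^{-2/3}$.

On $\Sigma_3$, \eqref{fold} gives $|\mathcal E|\lesssim\beta$, then $|\sigma-\sqrt2|\lesssim\beta^{1/2}$, and then $|n_+\cdot\nu|\lesssim\beta$. So if $c_1$ is small, $\Sigma_3$ is empty unless $\beta=R/t$ or $\beta=t^{-2/3}$. In these two cases
\[
\int_{\Sigma_3}\Big|\sum_{\text{block}}c_me^{im\sigma}\Big|\,d\sigma\lesssim\min\big(\beta^{1/4},\ \beta^{1/2}R^{1/2}\big)C_R\le t^{-1/2}\beta^{-1/4}R^{1/2}C_R .
\]
Each block therefore contributes
\[
O\Big(t^{-1}\big(|n_+\cdot\nu|+t^{-2/3}\big)^{-1/4}R^{1/2}C_R\Big).
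\]
Since $\sum_RR^{1/2}C_R\lesssim1$, this proves \eqref{claim}, and with it Proposition \ref{free}. \qed

\end{document}
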